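\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Px}{\mathbb{P}_x}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\EE}{\mathfrak{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\wP}{\widetilde{P}}

\title[Fine distribution of irreducible divisors]{The fine distribution of the number of irreducible divisors of an algebraic integer}
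\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\nu(\alpha)$ count the nonassociate irreducible divisors of an integer $\alpha$ in a fixed number field. Pollack proved that $\nu$ obeys an Erd\H{o}s--Kac law. We obtain the optimal error term in this law, the second term of the asymptotic expansion, and large deviation estimates that reach up to the maximal order of $\nu$. The second term contains a periodic function, and as a result the local form of the Erd\H{o}s--Kac law holds only when the class number is $1$. For every field, the Gaussian approximation is valid on intervals long compared with $(\log\log x)^{D-1}$, where $D$ is the Davenport constant of the class group, and it breaks down at that length. For class group $(\Z/2\Z)^r$, we prove a corrected local law on intervals of length $(\log\log x)^{O(\log r)}$.
\end{abstract}
\maketitle

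\section{Introduction}
By the theorem of Erd\H{o}s and Kac \cite{EK40}, the number of primes dividing a random $n\le x$ is asymptotically normal, with mean and variance $\log_2x:=\log\log x$. Much more is known. R\'enyi and Tur\'an \cite{RT58} showed that the error in the normal approximation is $O((\log_2x)^{-1/2})$, and Delange \cite{Del59} found the term of this order. Kubilius \cite[Chapter IX]{Kub64} treated the tails. By work of Sathe and Selberg \cite{Sel54}, the Gaussian density even predicts the frequency of a single value. In this article we ask what becomes of these four refinements when primes are replaced by irreducibles.

Let $K$ be a number field, with ring of integers $\Z_K$ and class group $G$ (written additively) of order $h$. For nonzero $\alpha\in\Z_K$, let $\nu(\alpha)$ be the number of nonassociate irreducibles dividing $\alpha$. Write $\Px$ for the uniform probability measure on the nonzero principal ideals $(\alpha)$ of norm at most $x$, and $\phi$, $\Phi$ for the standard normal density and distribution function. Pollack \cite{Pol17} proved that for fixed $\lambda$,
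\begin{equation}\label{eq:pollack}
\Px\big(\nu\le A(\log_2x)^D+\lambda B(\log_2x)^{D-1/2}\big)\to\Phi(\lambda),
\end{equation}
where $D$ is the Davenport constant of $G$ and $A,B>0$ depend only on $G$. He used the method of moments and gave no rate of convergence. Pollack and Troupe \cite{PT17} then found the maximal order of $\nu$. We know of no sharpening of \eqref{eq:pollack} in the literature.

We need some notation. Vectors are indexed by $G$, and $\one=(1,\dots,1)$. For $\bn\in\Z^G$, put $[\bn]=\sum_g n_gg\in G$. A \emph{type} is a nonzero vector $\mathbf t$ of nonnegative integers with $[\mathbf t]=0$ that is minimal with this property; its \emph{length} is $\sum t_g$. An ideal is generated by an irreducible exactly when the numbers of its prime factors in the various classes, counted with multiplicity, form a type. The largest length of a type is $D$. Following \cite{PT17}, set
\[ P(\bu)=\sum_{\mathbf t\text{ of length }D}\ \prod_{g}\frac{u_g^{t_g}}{t_g!}, \]
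and let $P^*$ be the same sum over the types of length $D-1$. Let $\kappa$ be the gradient and $W$ the Hessian matrix of $P$ at $\one$. Put
\[ \ell=\frac{\log_2x}{h},\qquad \sigma=|\kappa|\ell^{D-1/2},\qquad y_\lambda=P(\one)\ell^D+\lambda\sigma,\qquad
\beta=\frac{\sum_g\kappa_g^3+3\kappa^{\mathsf T}W\kappa}{6|\kappa|^3}. \]
Then $\beta>0$, and $y_\lambda$ is the cutoff in \eqref{eq:pollack}. Finally, for $\bu\ge0$ and $v>0$, let
\[ I(\bu)=\sum_g(u_g\log u_g-u_g+1),\qquad J(v)=\min\{I(\bu):P(\bu)=v\}. \]

\begin{thm}\label{thm:main} Let $K$ be a number field. Uniformly for real $\lambda$,
\begin{equation}\label{eq:BE} \Px(\nu\le y_\lambda)=\Phi(\lambda)+O\big((\log_2x)^{-1/2}\big). \end{equation}
More precisely, there is an $\eta_0>0$ such that for $0\le\lambda\le\eta_0\sqrt\ell$,
\[ \frac{\Px(\nu>y_\lambda)}{1-\Phi(\lambda)}=e^{\Xi(\lambda)}\Big(1+O\Big(\frac{1+\lambda}{\sqrt\ell}\Big)\Big),\qquad
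\frac{\Px(\nu\le y_{-\lambda})}{\Phi(-\lambda)}=e^{\Xi(-\lambda)}\Big(1+O\Big(\frac{1+\lambda}{\sqrt\ell}\Big)\Big), \]
where $\Xi(\lambda):=\frac12\lambda^2-\ell J(y_\lambda/\ell^D)=\beta\lambda^3/\sqrt\ell+O(\lambda^4/\ell)$.
\end{thm}
\noindent Thus the tails are asymptotically Gaussian for $\lambda=o(\ell^{1/6})$, and the exponent $1/6$ is best possible.

The same function $J$ governs the rest of the upper tail. Let $M_0$ be the maximum of $P$ on the simplex $\bu\ge0$, $\sum u_g=1$. By \cite[Theorem 1.1]{PT17}, the largest value of $\nu$ up to $x$ is asymptotic to $M_0(\log x/\log_2x)^D$.

\begin{thm}\label{thm:whole} Fix $\epsilon>0$. As $x\to\infty$, we have $\log\Px(\nu>y)\sim-\ell J(y/\ell^D)$ uniformly for
\[ (P(\one)+\epsilon)\ell^D\le y\le(1-\epsilon)M_0(\log x/\log_2x)^D. \]
The same estimate holds for $\log\Px(\nu\le y)$ when $\epsilon\ell^D\le y\le(P(\one)-\epsilon)\ell^D$.
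\end{thm}

The second term in \eqref{eq:BE} takes longer to describe. Let $\Lambda=\{\bn\in\Z^G:[\bn]=0\}$. Since $\kappa$ is rational, $\kappa\cdot\Lambda=q\Z$ for some $q>0$. For $c\in G$, let $s_c\in\R/q\Z$ be the common value of $\kappa\cdot\bn$ on the vectors with $[\bn]=c$. Take independent random integers $E_\pp\ge0$, one for each prime ideal, with $\Pr(E_\pp\ge j)=N\pp^{-j}$. Then $\EE=\prod_\pp\pp^{\max(E_\pp-1,0)}$ is almost surely a finite product; write $[\EE]$ for its class. Independently, let $X_\lambda$ be $\lambda\kappa/|\kappa|$ plus a standard Gaussian vector in $\kappa^\perp$. With $\psi(t)=t-\lfloor t\rfloor-\frac12$, define
\begin{gather*}
Q(\bz)=\tfrac12\bz^{\mathsf T}W\bz-\tfrac12\operatorname{tr}W+P^*(\one),\qquad V_\lambda=s_{-[\EE]}+Q(X_\lambda)\in\R/q\Z,\\
\Theta_\lambda(t)=-q\,\E\,\psi\big((t-V_\lambda)/q\big).
\end{gather*}
The function $\Theta_\lambda$ is bounded and has period $q$. Let $b_g$ be the limit of $\sum_{\pp\in g,\,N\pp\le x}1/N\pp-\ell$ as $x\to\infty$, and put
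\[ F(\lambda,t)=\Phi(\lambda)+\frac{\phi(\lambda)}{\sqrt\ell}\Big(\beta(1-\lambda^2)+\frac{\Theta_\lambda(t)-\kappa\cdot\mathbf b-P^*(\one)}{|\kappa|}\Big),
\qquad t_\lambda=\ell\,\kappa\cdot\one+\lambda|\kappa|\sqrt\ell. \]

\begin{thm}\label{thm:second} Fix $\epsilon\in(0,\frac12)$, and let $\delta=\ell^{-1/2+\epsilon}$. Uniformly for real $\lambda$,
\[ F(\lambda,t_\lambda-\delta)+O(\ell^{-1+\epsilon})\le\Px(\nu\le y_\lambda)\le F(\lambda,t_\lambda+\delta)+O(\ell^{-1+\epsilon}). \]
If $h\ge3$, then $\Px(\nu\le y_\lambda)=F(\lambda,t_\lambda)+O(\ell^{-3/4+\epsilon})$.
\end{thm}

One would most like a local limit theorem. For $0<H=H(x)=o(\sigma)$, say that the \emph{Gaussian law holds at scale $H$} if $\Px(y_\lambda<\nu\le y_\lambda+H)\sim\phi(\lambda)H/\sigma$ uniformly for bounded $\lambda$. The local limit theorem is the case $H=1$, and it is usually false.

\begin{cor}\label{cor:local} Let $K$ be a number field.
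\begin{enumerate}
\item The Gaussian law holds at scale $H$ if $H/\ell^{D-1}\to\infty$.
\item It fails if $H/\ell^{D-1}$ tends to a finite limit that is not a positive multiple of $q$.
\item It holds at scale $1$ if and only if $\Z_K$ has unique factorization.
\item The error term in \eqref{eq:BE} is optimal under every normalization: for any $A_x\in\R$ and $B_x>0$, we have $\sup_y|\Px(\nu\le y)-\Phi((y-A_x)/B_x)|\gg(\log_2x)^{-1/2}$.
\end{enumerate}
\end{cor}

Theorem \ref{thm:second} describes $\nu$ down to the scale $\ell^{D-3/2+\epsilon}$. The exponent $D-3/2$ cannot be lowered for all fields (see \S\ref{sec:remarks}). For elementary $2$-groups of large rank, however, we can go much further.

\begin{thm}\label{thm:two} Suppose that $G\cong(\Z/2\Z)^r$ with $r\ge35$, so that $\sigma\asymp\ell^{r+1/2}$. Then $\vartheta_\lambda:=1+\Theta_\lambda'$ is continuous, positive and nonconstant. If $\ell^{6\log r+13}\le H=o(\ell^r)$, then uniformly for bounded $\lambda$,
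\[ \Px(y_\lambda<\nu\le y_\lambda+H)\sim\vartheta_\lambda(t_\lambda)\,\phi(\lambda)H/\sigma. \]
\end{thm}

Our starting point, as in \cite{Pol17}, is that $\nu$ is nearly a polynomial in the numbers of prime factors from the different classes. We find the joint law of these numbers by Selberg's method, in the several-variable form used by Delange \cite{Del71} (see also \cite{For22}). What remains is a weighted lattice point problem. We treat its tails by Cram\'er's change of measure, and its center by slicing the lattice perpendicular to $\kappa$. A similar periodic obstruction to a local limit theorem was discovered by Berkowitz, Sah and Sawhney \cite{BSS21} for the number of arithmetic progressions in a random set, and the corrected law in that problem was found in \cite{SS22}. Theorem \ref{thm:two} uses Weyl differencing in many variables, as in \cite{Bir62,SS22}. Birch's theorem itself needs more than $(D-1)2^D$ variables, whereas we have only $2^{D-1}$. We therefore difference along a flag of subgroups whose sizes double at each step.

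\section{Analytic input}
Implied constants may depend on $K$ and on parameters declared fixed, and $x$ is always large. We write $e(t)=e^{2\pi it}$, $\|\bn\|=\sum|n_g|$ and $T=\log\ell$. A quantity is \emph{negligible} if it is $O(\ell^{-C})$ for every fixed $C$.

\begin{lem}[Weber \cite{Web96}, Landau \cite{Lan18}]\label{lem:classical} Each ideal class contains $\Psi x/h+O(x^{1-1/[K:\mathbf Q]})$ ideals of norm at most $x$, where $\Psi$ is the residue of $\zeta_K$ at $1$. It contains $\frac1h\operatorname{li}x+O(x\exp(-c_K\sqrt{\log x}))$ prime ideals of norm at most $x$, for some $c_K>0$.
\end{lem}

\begin{lem}\label{lem:LSD} Fix $k\in\Z^+$. Let $f$ be multiplicative, with $|f|$ bounded by the $k$-fold divisor function, and suppose that $\sum_{p\le y}f(p)\log p=my+O(y/(\log y)^{2k+3/2})$ for $y\ge2$. Then
\[ \sum_{n\le x}f(n)=x(\log x)^{m-1}\bigg(\frac1{\Gamma(m)}\prod_p\Big(1-\frac1p\Big)^m\sum_{j\ge0}\frac{f(p^j)}{p^j}+O\Big(\frac1{\log x}\Big)\bigg). \]
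The implied constant depends only on $k$ and on the constant in the hypothesis.
\end{lem}
\begin{proof} Apply \cite[Theorem 1]{GK19} with $A=2k+3/2$. We have $|m|\le k$, and the coefficients of the lower order terms are uniformly bounded (see \cite[\S2]{GK19}).
\end{proof}

\section{Reduction to a lattice point problem}
\subsection{Prime factors in ideal classes}
Let $\omega_g(\mathfrak a)$ be the number of distinct prime factors of $\mathfrak a$ in the class $g$, and let $\omega=(\omega_g)_{g\in G}$. Put
\[ \mu_c=\Pr([\EE]=-c),\qquad \pi_{\bu}(\bn)=\prod_g e^{-\ell u_g}\frac{(\ell u_g)^{n_g}}{n_g!}. \]

\begin{prop}\label{prop:local} There are entire functions $\F_c$ $(c\in G)$, positive at points with positive coordinates, with $\F_c(\one)=\mu_c$ and $\sum_c\nabla\F_c(\one)=\mathbf b$, for which the following holds. Fix $C\ge1$. If all $n_g\le C\ell$, then $\Px(\omega=\bn)\ll\pi_\one(\bn)$. If also all $n_g\ge\ell/C$, then
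\[ \Px(\omega=\bn)=h\,\pi_\one(\bn)\big(\F_{[\bn]}(\bn/\ell)+O(1/\ell)\big). \]
\end{prop}
\begin{proof} Let $\mathfrak e(\mathfrak a)$ be $\mathfrak a$ divided by its radical. For a character $\chi$ of $G$ and complex $z_g$ with $|z_g|\le C$, apply Lemma \ref{lem:LSD} to
\[ f(n)=\sum_{N\mathfrak a=n}\chi(\mathfrak e(\mathfrak a))\prod_gz_g^{\omega_g(\mathfrak a)}. \]
By Lemma \ref{lem:classical}, the hypotheses hold with $k=\lceil C\rceil[K:\mathbf Q]$ and $m=\frac1h\sum z_g$. Hence
\begin{equation}\label{eq:gen} \sum_{n\le x}f(n)=\Psi x\,e^{\ell\sum_g(z_g-1)}\big(\F(\bz,\chi)+O(1/\log x)\big), \end{equation}
where
\[ \F(\bz,\chi)=\frac1{\Psi\,\Gamma(m)}\prod_p\bigg(\Big(1-\frac1p\Big)^m\prod_{\pp\mid p}\Big(1+\frac{z_{[\pp]}}{N\pp-\chi(\pp)}\Big)\bigg). \]
The product converges locally uniformly in $\bz$. An ideal $\mathfrak a$ with $\omega(\mathfrak a)=\bn$ is principal exactly when $[\mathfrak e(\mathfrak a)]=-[\bn]$. So we set $\F_c=\frac1h\sum_\chi\chi(c)\F(\cdot,\chi)$ and extract the coefficient of $\prod z_g^{n_g}$ in \eqref{eq:gen}, integrating over the circles $|z_g|=\max(n_g,1)/\ell$.

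By Stirling's formula, the mean of $|e^{\ell z}z^{-n}|$ over $|z|=\max(n,1)/\ell$ is $O(\ell^n/n!)$. This gives the upper bound. If $n\asymp\ell$, inserting the factor $|z-n/\ell|^2$ saves a further factor of $\ell$. Now expand $\F_c$ about $\bn/\ell$. The linear terms contribute nothing, because the coefficient of $z^n$ in $(z-n/\ell)e^{\ell z}$ is zero. The asymptotic formula follows on dividing by the number of principal ideals.

Let $\chi_0$ be the trivial character, and let $\bu$ have positive coordinates. Give $E_\pp$ the law proportional to $(1,u_{[\pp]}N\pp^{-1},u_{[\pp]}N\pp^{-2},\dots)$, which is its original law when $\bu=\one$. Then $\F(\bu,\chi)=\F(\bu,\chi_0)\E\chi(\EE)$, and so $\F_c(\bu)=\F(\bu,\chi_0)\Pr([\EE]=-c)>0$. Comparing \eqref{eq:gen} with Lemma \ref{lem:classical} gives $\F(\one,\chi_0)=1$. Finally, $\sum_c\F_c=\F(\cdot,\chi_0)$, and logarithmic differentiation together with Mertens' product formula shows that its gradient at $\one$ is $\mathbf b$.
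\end{proof}

Let $\rho(\alpha)$ be the number of $\pp$ with $\pp^2\mid\alpha$. Since $\Px(\dd\mid\alpha)\ll1/N\dd$, a union bound gives
\begin{equation}\label{eq:tails} \Px(\|\omega\|\ge k)\ll\frac{(h\ell+O(1))^k}{k!},\qquad\Px(\rho\ge k)\ll\frac{O(1)^k}{k!}. \end{equation}
Combining the first bound with Proposition \ref{prop:local}, we find a $c_0>0$ such that
\begin{equation}\label{eq:gauss} \Px(|\omega-\ell\one|>s\sqrt\ell)\ll e^{-c_0s^2}\qquad(0\le s\le\sqrt\ell). \end{equation}
Call $\alpha$ \emph{typical} if $|\omega-\ell\one|\le T\sqrt\ell$ and $\rho\le T^2$. The proportion of atypical $\alpha$ is negligible.

\subsection{A polynomial approximation to $\nu$}
Put $\wP(\bn)=\sum_{\mathbf t}\prod_g\binom{n_g}{t_g}$, where the sum is over all types.

\begin{lem}\label{lem:poly} With $\Omega=1+\|\omega\|$, we have $0\le\nu-\wP(\omega)\ll\rho\,\Omega^{D-2}$ and
\[ \wP(\omega)=P(\omega)+P^*(\omega)-\frac12\sum_g\omega_g\,\partial_g^2P(\omega)+O(\Omega^{D-2}). \]
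In particular, $\nu=P(\omega)+O(\Omega^{D-1})$.
\end{lem}
\begin{proof} The irreducible divisors that generate squarefree ideals number exactly $\wP(\omega)$. Each of the others involves one of the $\rho$ repeated primes and at most $D-2$ further primes, all to bounded powers. For the second assertion, use $\binom nt=\frac1{t!}\big(n^t-\binom t2n^{t-1}\big)+O((n+1)^{t-2})$. For the last, note that $\rho\le\Omega$.
\end{proof}

\section{Large deviations: Proofs of Theorems \ref{thm:main} and \ref{thm:whole}}
\begin{proof}[Proof of Theorem \ref{thm:main}] We begin with $J$. If $v$ is near $P(\one)$, then any $\bu$ attaining $J(v)$ is near $\one$. It therefore satisfies $\log u_g=\tau\,\partial_gP(\bu)$ for all $g$, with a small Lagrange multiplier $\tau$. By the implicit function theorem, these equations determine $\bu$ as an analytic function of $\tau$, with
\begin{align*} u_g&=1+\kappa_g\tau+\big(\tfrac12\kappa_g^2+(W\kappa)_g\big)\tau^2+O(\tau^3),\\
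v&=P(\one)+|\kappa|^2\tau+3\beta|\kappa|^3\tau^2+O(\tau^3). \end{align*}
So $\bu$ is unique, and $J'(v)=\tau$. Writing $v=P(\one)+|\kappa|\xi$, we obtain
\[ |\kappa|\tau=\xi-3\beta\xi^2+O(\xi^3),\qquad J(v)=\tfrac12\xi^2-\beta\xi^3+O(\xi^4). \]
The choice $\xi=\lambda/\sqrt\ell$ gives $v=y_\lambda/\ell^D$ and the stated expansion of $\Xi$.

We treat the upper tail, so that $\tau\ge0$. Put $\bk=\nabla P(\bu)$ and $\bd=\bn-\ell\bu$. Then
\[ \pi_\one(\bn)=e^{-\ell J(v)}e^{-\tau\bk\cdot\bd}\pi_\bu(\bn). \]
If $\eta_0$ is small, \eqref{eq:gauss} lets us restrict to $\omega=\bn$ with $|\bn-\ell\one|\le\ell/2$, at a cost of $O(e^{-\ell J(v)}\ell^{-1/2})$. In this region Stirling's formula gives $\pi_\bu(\bn)\ll\ell^{-h/2}e^{-c_1|\bd|^2/\ell}$ for some $c_1>0$, and Lemma \ref{lem:poly} gives
\[ \nu=y_\lambda+\ell^{D-1}\big(\bk\cdot\bd+O(1+|\bd|^2/\ell)\big). \]
Hence the conditions $\nu>y_\lambda$ and $\bk\cdot\bd>0$ agree outside a layer in which $|\bk\cdot\bd|\ll1+|\bd|^2/\ell$. For small $\eta_0$, we have $e^{-\tau\bk\cdot\bd}\ll e^{c_1|\bd|^2/2\ell}$ in this layer. For $j\ge1$, the layer has $O(j^{h+1}\ell^{(h-1)/2})$ points with $|\bd|\le j\sqrt\ell$. Its total probability is therefore $O(e^{-\ell J(v)}\ell^{-1/2})$.

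Let $\bN$ have the law $\pi_\bu$, put $S=\bk\cdot(\bN-\ell\bu)$, and let $f(s)=1_{s>0}e^{-\tau s}$. Since $\F_c(\bn/\ell)=\mu_c(1+O(\tau))+O(|\bd|/\ell)$, Proposition \ref{prop:local} yields
\[ e^{\ell J(v)}\Px(\nu>y_\lambda)=(1+O(\tau))\sum_ch\mu_c\,\E\big[f(S)1_{[\bN]=c}\big]+O(\ell^{-1/2}). \]
By the Berry--Esseen theorem, the distribution function of $S$ is within $O(\ell^{-1/2})$ of that of a centered normal variable with variance $w^2=\ell\sum u_gk_g^2$. As $f$ has total variation at most $2$, it follows that $\E|f(S+k_g)-f(S)|\ll\ell^{-1/2}$ and
\[ \E f(S)=\mathcal M(\tau w)+O(\ell^{-1/2}),\qquad\text{where }\mathcal M(s)=e^{s^2/2}(1-\Phi(s)). \]
Adding $1$ to $N_g$ changes the law of $\bN$ by $O(\ell^{-1/2})$ in total variation, and it adds $g$ to $[\bN]$. Thus $\E[f(S)1_{[\bN]=c}]=\frac1h\E f(S)+O(\ell^{-1/2})$ for every $c$.

Now $\tau w=\lambda(1+O(\lambda/\sqrt\ell))$. Also, for $s\ge0$, we have $\mathcal M(s)\asymp(1+s)^{-1}$ and $\mathcal M'(s)\ll(1+s)^{-2}$. Consequently,
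\[ \Px(\nu>y_\lambda)=e^{-\ell J(v)}\mathcal M(\lambda)\big(1+O((1+\lambda)/\sqrt\ell)\big), \]
as required. The lower tail is handled in the same way, with $\tau\le0$ and $f(s)=1_{s\le0}e^{-\tau s}$. These estimates give \eqref{eq:BE} for $|\lambda|\le\ell^{1/6}$, and monotonicity extends it to all $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:whole}] Passing to subsequences, we may assume that $y/\ell^D$ tends either to a finite $v\ne P(\one)$ or to infinity.

Suppose first that the limit is finite. By compactness and the homogeneity of $P$, the function $J$ is continuous. Since $I$ is convex and vanishes only at $\one$, the value $J(v)$ is positive, and it is the minimum of $I$ over $\{P\ge v\}$ if $v>P(\one)$, and over $\{P\le v\}$ if $v<P(\one)$. By \eqref{eq:tails}, we may assume that $\|\omega\|\le C\ell$ for a large fixed $C$. Then $\nu/\ell^D=P(\omega/\ell)+o(1)$. There are $\ell^{O(1)}$ possible values $\bn$ of $\omega$, each of probability $\ll\pi_\one(\bn)\le e^{-\ell I(\bn/\ell)}$. This proves the upper bound. For the lower bound, take $\bu$ with positive coordinates, with $P(\bu)$ strictly on the appropriate side of $v$, and with $I(\bu)$ as close to $J(v)$ as we wish. If $\bn=\ell\bu+O(1)$, then Proposition \ref{prop:local} gives $\Px(\omega=\bn)=e^{-\ell I(\bu)+o(\ell)}$.

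Now suppose that $y/\ell^D\to\infty$, and put $k=(y/M_0)^{1/D}$. Then $k/\ell\to\infty$, and $k\log k\le(1-\epsilon')\log x$ for some fixed $\epsilon'>0$. Since $I(\bu)=\|\bu\|\log\|\bu\|+O(\|\bu\|)$ for $\|\bu\|\ge1$, we have $\ell J(y/\ell^D)\sim k\log(k/\ell)$. By Lemma \ref{lem:poly}, $\nu>y$ forces $\|\omega\|\ge k-O(1)$, and so \eqref{eq:tails} gives the upper bound.

For the lower bound, scale and round a point where $P$ attains $M_0$. This produces an $\bn\ge0$ with $k_1:=\|\bn\|=k+O(1)$ and $\wP(\bn)>y$. Call $\dd$ \emph{suitable} if it is squarefree and $\omega(\dd)=\bn$. Any $\alpha$ with a suitable divisor has $\nu(\alpha)>y$.

If $\log k\ge\sqrt\ell$, build $\dd$ from the smallest primes in each class. These have norm $O(k\log k)$, so that $\log N\dd\le(1+o(1))k\log k$. Hence $x/N\dd\to\infty$ and $\Px(\dd\mid\alpha)\gg1/N\dd$. This suffices, because $\log k\sim\log(k/\ell)$.

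If $\log k<\sqrt\ell$, use the primes with norms in $(k_1,x^{1/2k_1}]$. In each class their reciprocal norms sum to $\ell+O(\sqrt\ell)$, and omitting $k_1$ of them lowers this sum by at most $1$. So the suitable $\dd$ built from these primes satisfy
\[ \sum\frac1{N\dd}\ge\frac{(\ell/2)^{k_1}}{k_1!}=\exp\big(-k\log(k/\ell)-O(k)\big). \]
Each has norm at most $\sqrt x$. By Markov's inequality, for a large fixed $C$ there are $\gg x/N\dd$ ideals $\mathfrak b$ in the class $-[\dd]$ with $N\mathfrak b\le x/N\dd$ and $\|\omega(\mathfrak b)\|\le C\ell$. A given ideal arises as $\dd\mathfrak b$ at most $2^{k_1+C\ell}=e^{O(k)}$ times, and the lower bound follows.
\end{proof}

\section{The periodic term: Proofs of Theorem \ref{thm:second} and Corollary \ref{cor:local}}
\begin{proof}[Proof of Theorem \ref{thm:second}] By Theorem \ref{thm:main} and monotonicity, we may assume that $|\lambda|\le T/2$. Write $t=t_\lambda$. To each $\bn\in\Z^G$ attach
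\[ \bz=(\bn-\ell\one)/\sqrt\ell,\qquad s=\kappa\cdot\bn,\qquad c=[\bn]. \]
If $\alpha$ is typical and $\omega=\bn$, then Lemma \ref{lem:poly} and Taylor's theorem give
\begin{equation}\label{eq:taylor} (\nu-y_\lambda)/\ell^{D-1}=s+Q(\bz)-t+O(T^3/\sqrt\ell). \end{equation}
Let $\phi_G$ be the standard Gaussian density on $\R^G$, and define
\begin{gather*} w(\bn)=h\ell^{-h/2}\phi_G(\bz)\big(\mu_c+\ell^{-1/2}R_c(\bz)\big),\\
R_c(\bz)=\frac{\mu_c}6\sum_g(z_g^3-3z_g)+\nabla\F_c(\one)\cdot\bz. \end{gather*}
By Proposition \ref{prop:local} and Stirling's formula,
\begin{equation}\label{eq:weight} \Px(\omega=\bn)=w(\bn)\big(1+O(T^6/\ell)\big)\qquad(|\bz|\le T). \end{equation}
The points with $|\bz|>T$ have negligible total weight. It therefore suffices to bound the weight of the $\bn$ with $s+Q(\bz)\le t\pm\delta/2$. We first find the weight of the half-space $s\le t$, and then correct it.

For each $c$ and each $s\equiv s_c\pmod q$, the corresponding $\bn$ form a \emph{slice}. This is a translate of $\Lambda_0=\Lambda\cap\kappa^\perp$, a lattice of covolume $h|\kappa|/q$ in $\kappa^\perp$. On the slice, the component of $\bz$ along $\kappa$ is $\lambda_s=(s-\ell\kappa\cdot\one)/(|\kappa|\sqrt\ell)$. For fixed $c$, consecutive values of $\lambda_s$ differ by $\Delta=q/(|\kappa|\sqrt\ell)$. By Poisson summation over $\Lambda_0$, the slice has weight
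\[ \Delta\,\phi(\lambda_s)\big(\mu_c+\ell^{-1/2}\E R_c(X_{\lambda_s})\big), \]
up to an error whose sum over all slices is negligible. Moreover,
\[ \sum_c\E R_c(X_\xi)=\frac{\sum\kappa_g^3}{6|\kappa|^3}(\xi^3-3\xi)+\frac{\kappa\cdot\mathbf b}{|\kappa|}\xi. \]
So by Euler--Maclaurin summation, the half-space $s\le t$ has weight
\begin{equation}\label{eq:half}
\Phi(\lambda)+\frac{\phi(\lambda)}{\sqrt\ell}\Big(\frac{\sum\kappa_g^3}{6|\kappa|^3}(1-\lambda^2)-\frac{\kappa\cdot\mathbf b}{|\kappa|}\Big)-\Delta\phi(\lambda)\sum_c\mu_c\psi\Big(\frac{t-s_c}q\Big)+O\Big(\frac1\ell\Big).
\end{equation}

Since $Q(\bz)\ll T^2$ for $|\bz|\le T$, the correction involves only the $O(T^2)$ slices with $s-t\ll T^2$. Each of these has weight $\Delta\phi(\lambda)\mu_c+O(T^3/\ell)$. In such a slice, spread each point $\bz$ over a fundamental cell of $\ell^{-1/2}\Lambda_0$, and translate along $\kappa$ from the level $\lambda_s$ to the level $\lambda$. Points move by $O(T^2/\sqrt\ell)$. For $|\bz|\le T$, this changes $Q$ and $\log\phi_G$ by $O(T^3/\sqrt\ell)=o(\delta)$. Hence the part of the slice with $s+Q(\bz)\le t+\delta/2$ has weight at most
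\[ \Delta\phi(\lambda)\mu_c\Pr\big(s+Q(X_\lambda)\le t+\delta\big)+O(T^3/\ell). \]
For real $Q$ and $t'$, we have the identity
\[ \sum_{s\equiv s_c\ (q)}(1_{s+Q\le t'}-1_{s\le t})=\frac{t'-t-Q}q-\psi\Big(\frac{t'-s_c-Q}q\Big)+\psi\Big(\frac{t-s_c}q\Big). \]
We apply it with $Q=Q(X_\lambda)$ and $t'=t+\delta$. The slices far from $t$ contribute negligibly to its expectation. Thus the correction is at most
\begin{equation}\label{eq:corr} \frac{\phi(\lambda)}{|\kappa|\sqrt\ell}\big(\Theta_\lambda(t+\delta)-\E Q(X_\lambda)\big)+\Delta\phi(\lambda)\sum_c\mu_c\psi\Big(\frac{t-s_c}q\Big)+O(\ell^{-1+\epsilon}). \end{equation}
Here $\E Q(X_\lambda)=P^*(\one)+(\lambda^2-1)\kappa^{\mathsf T}W\kappa/(2|\kappa|^2)$. Adding \eqref{eq:half} and \eqref{eq:corr} gives the upper bound in the theorem. The lower bound follows on reversing the inequalities and the sign of $\delta$.

Now let $h\ge3$, so that $D\ge3$. We claim that the quadratic form $W$ does not vanish on $\kappa^\perp$. Otherwise $W=\kappa\mathbf a^{\mathsf T}+\mathbf a\kappa^{\mathsf T}$ for some $\mathbf a$. Euler's identity $W\one=(D-1)\kappa$ then shows that $W$ is a positive multiple of $\kappa\kappa^{\mathsf T}$. Choose $g$ with $\kappa_g>0$. Negation permutes the types, so $\kappa_{-g}=\kappa_g$, and hence $W_{g,-g}>0$. Thus some type of length $D\ge3$ contains the pair $g,-g$, contradicting its minimality.

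Diagonalize $W$ on $\kappa^\perp$, and condition on all but one coordinate of $X_\lambda$. Then $Q(X_\lambda)$ is a quadratic polynomial $f$ in a standard normal variable, with fixed nonzero leading coefficient. On any unit interval, the set where $f$ lies in a given arc of $\R/q\Z$ of length $\delta$ has measure $O(\sqrt\delta)$. Indeed, the set where $|f'|\le\sqrt\delta$ has measure $O(\sqrt\delta)$, and on the at most two remaining pieces a change of variables gives $O(\delta+\delta/\sqrt\delta)$. It follows that $\Theta_\lambda(t\pm\delta)-\Theta_\lambda(t)\ll\sqrt\delta$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}] Part (i) is immediate from \eqref{eq:BE}.

For (ii), suppose that the Gaussian law holds and that $H/\ell^{D-1}\to\eta$. If $\eta=0$, then by joining consecutive intervals we obtain the law at scale $q\ell^{D-1}/2$. So we may assume that $\eta\notin q\Z$. Given $t$, choose $\lambda=O(\ell^{-1/2})$ with $t_\lambda\equiv t\pmod q$. If neither $t$ nor $t+\eta$ is an atom of $V_0$, Theorem \ref{thm:second} gives
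\[ |\kappa|\sqrt\ell\ \Px(y_\lambda<\nu\le y_\lambda+H)\to\phi(0)\big(\eta+\Theta_0(t+\eta)-\Theta_0(t)\big). \]
Hence $\Theta_0(t+\eta)=\Theta_0(t)$ almost everywhere. Since $e(\eta/q)\ne1$, the first Fourier coefficient of $\Theta_0$ vanishes, which means that $\E e(V_0/q)=0$.

But $\chi(c)=e(-s_c/q)$ is a character of $G$, and $\E e(V_0/q)=\E\chi(\EE)\cdot\E e(Q(X_0)/q)$. The first factor is a product over $\pp$ of terms within $2N\pp^{-2}\le\frac12$ of $1$, so it is nonzero. The second has modulus $\prod_j(1+4\pi^2\gamma_j^2/q^2)^{-1/4}$, where the $\gamma_j$ are the eigenvalues of the form $W$ on $\kappa^\perp$. This is a contradiction. Note that the argument works along any sequence of $x$ tending to infinity.

If $h>1$, then $D\ge2$, and (ii) applies to $H=1$. If $h=1$, the law at scale $1$ is contained in \eqref{eq:weight}. This proves (iii).

Finally, suppose that the supremum in (iv) is $o(\ell^{-1/2})$ along a sequence. By \eqref{eq:BE}, we have $B_x\sim\sigma$ and $A_x=y_0+o(\sigma)$. Taking differences gives the Gaussian law at scale $q\ell^{D-1}/2$ along this sequence, contrary to what we just proved.
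\end{proof}

\section{Remarks on Theorem \ref{thm:second}}\label{sec:remarks}
\begin{example} If $G$ is cyclic, then $P=\sum u_g^h/h!$, summed over the $\varphi(h)$ generators $g$ (see \cite{PT17}). This gives $\beta=(3h-2)/(6\sqrt{\varphi(h)})$. For $\Z[\sqrt{-5}]$ we have $\beta=2/3$, $q=2$, and $V_\lambda=s+(\lambda^2+1)/2$. Here $s\in\{0,1\}$ is random, with
\[ \Pr(s=0)-\Pr(s=1)=\prod_{\pp\text{ nonprincipal}}\Big(1-\frac2{N\pp(N\pp+1)}\Big). \]
\end{example}

There is a limit to how finely a smooth density can describe $\nu$. For typical $\alpha$, the value $\nu(\alpha)$ is determined by $\omega$ together with $\ell^{o(1)}$ possibilities for the multiplicities. So $\nu$ takes at most $\ell^{h/2+o(1)}$ values on typical $\alpha$. When $G$ is cyclic and nontrivial, this is far smaller than $\sigma\asymp\ell^{h-1/2}$, and most integers in the central range are missed.

When $h=3$, the difference $\nu-\omega_0$ does not depend on the principal primes. The typical values of $\nu$ then lie in $\ell^{1+o(1)}$ intervals of length $\ell^{1/2+o(1)}$. Since $\sigma\asymp\ell^{5/2}$, most intervals of length $\ell^{D-3/2-\epsilon}$ in the central range contain none of them. This is the optimality claimed in the introduction.

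No such counting obstruction arises for $(\Z/2\Z)^r$ with $r$ large. We expect that Theorem \ref{thm:two} holds there with $H=1$, but we have not proved this. Real quadratic fields with these class groups are predicted to exist for every $r$ by the heuristics of Cohen, Lenstra and Gerth \cite{Ger87}; we do not know a proof that they do.

\section{Very short intervals: Proof of Theorem \ref{thm:two}}
View $G$ as a vector space of dimension $r$ over $\mathbf F_2$. The types correspond to the element $0$, to the pairs $g,g$ with $g\ne0$, and to the minimal linearly dependent sets of nonzero vectors. Hence $D=r+1$, and $0\le\nu-\wP(\omega)\le\rho$. Since $\mathrm{GL}_r(\mathbf F_2)$ is transitive on independent $k$-tuples, there are constants $C_k>0$ such that for $1\le k\le r$,
\begin{equation}\label{eq:indep} \partial_{g_1}\cdots\partial_{g_k}P(\one)=\begin{cases}C_k&\text{if $g_1,\dots,g_k$ are linearly independent},\\0&\text{otherwise.}\end{cases} \end{equation}
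Let $m$ be the least integer with $2^m\ge500r^4$, so that $m+3\le6\log r+13$. The theorem will follow from the next lemma.

\begin{lem}\label{lem:weyl} There is a random vector $\bN\in\Z^G$ with the following properties.
\begin{enumerate}
\item $\Pr(\bN=\bn)\sim\Px(\omega=\bn)$ uniformly for $|\bn-\ell\one|\le T\sqrt\ell$, and the other values of $\bN$ have negligible total probability.
\item $S(\theta):=\E\,e(\theta\wP(\bN))\ll\ell^{-D}$ whenever $\ell^{-D+5/4}\le|\theta|\le\ell^{-m-2}$.
\end{enumerate}
\end{lem}

\begin{proof}[Deduction of Theorem \ref{thm:two} from Lemma \ref{lem:weyl}] By \eqref{eq:indep}, $Q(X_\lambda)$ is a constant plus $\frac12C_2((h-2)\lambda^2-Y)$, where $Y$ is a chi-squared variable with $h-2$ degrees of freedom. Now $\vartheta_\lambda$ is $q$ times the density of $V_\lambda$. So it is positive, and it is Lipschitz in $t$ and in bounded $\lambda$. It is nonconstant by the proof of Corollary \ref{cor:local}. Theorem \ref{thm:second} with $\epsilon=1/10$ therefore gives the result when $H\gg\ell^{D-4/3}$. By (i) and the bound $\rho\le T^2$ for typical $\alpha$, it also holds in this range with $\wP(\bN)$ in place of $\nu$.

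Now let $\ell^{m+3}\le H\le\ell^{D-4/3}$, and put $U=\wP(\bN)-y_\lambda$. For the same reasons, it suffices to prove that for each fixed smooth, compactly supported $f$,
\begin{equation}\label{eq:smooth} \E f(U/H)=\vartheta_\lambda(t_\lambda)\phi(\lambda)\frac H\sigma\Big(\int f+o(1)\Big). \end{equation}
Let $H_0=\ell^{D-5/4}$, and fix a Schwartz function $f_0$ whose Fourier transform equals $1$ on $[-1,1]$. Let $f_1$ be the convolution of $f(\cdot/H)$ with $H_0^{-1}f_0(\cdot/H_0)$. Then
\[ \E f(U/H)-\E f_1(U)=\int_{|\theta|\ge1/H_0}H\hat f(H\theta)\big(1-\hat f_0(H_0\theta)\big)S(\theta)e(-\theta y_\lambda)\,\mathrm d\theta. \]
The range $|\theta|>\ell^{-m-2}$ is negligible, since $|H\theta|\ge\ell$ there. By (ii), the rest is $O(\ell^{-D})=o(H/\sigma)$.

We have $\int f_1=H\int f$, and $f_1^{(i)}(u)\ll HH_0^{-1-i}(1+|u|/H_0)^{-C}$ for all fixed $i$ and $C$. So the range $|U|>H_0\ell^{1/10}$ contributes negligibly to $\E f_1(U)$. Cut the remaining range, which has length $o(\ell^{D-1})$, into intervals of length $\ell^{D-4/3}=o(H_0)$. Applying the case already proved to each interval gives \eqref{eq:smooth}.
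\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weyl}] Put $\epsilon=1/(100r^2)$. Fix a nonzero smooth function $\varrho\ge0$ supported in $[0,1]$, and subgroups $G_0\subset G_1\subset\dots\subset G$ with $\dim G_j=m+j$. We regard the characters of $G$ as vectors with entries $\pm1$, and write $\hat\by(\chi)=\sum_gy_g\chi(g)$.

Suppose that $2\le k\le r-m$, and that $M=\ell^{i\epsilon}$ for an integer $i$ with $1\le i\le2/(5\epsilon)$. Define random vectors
\[ \by_j=2\sum_{\chi}a_{j,\chi}\,\chi\,1_{G_j\setminus G_{j-1}}\quad(1\le j<k),\qquad\by_k=2\sum_{\chi\ne\chi_0}a_{k,\chi}\,\chi. \]
In the first sum, $\chi$ runs over one extension to $G$ of each nontrivial character of $G_{j-1}$. The coefficients are independent integers, taking the value $a$ with probability proportional to $\varrho(a/M)$. For $j<k$, the value $\hat\by_j(\chi)$ is zero if $\chi$ is trivial on $G_{j-1}$. Otherwise it is $\pm2|G_{j-1}|$ times the coefficient belonging to the restriction of $\chi$ to $G_{j-1}$.

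With $\bz=(\bn-\ell\one)/\sqrt\ell$, let $\bN_0$ have the law proportional to $\mu_{[\bn]}\phi_G(\bz)$ on $|\bz|\le2T$. Obtain $\bN$ by adding to $\bN_0$ an independent sum $\by_1+\dots+\by_k$ for each of the finitely many pairs $(k,i)$. These shifts lie in $2\Z^G\subset\Lambda$ and have size $O(\ell^{2/5})$. They preserve $[\bn]$ and change $\phi_G(\bz)$ by a factor $1+o(1)$. So (i) follows from \eqref{eq:weight}.

Given $\theta$ as in (ii), choose the integer $k$ for which $X:=|\theta|\ell^{D-k}$ lies in $(\ell^{-11/10},\ell^{-1/10}]$. Then $2\le k\le r-m$, and $X\ge\ell^{-3/4}$ if $k=2$. Choose $M=\ell^{i\epsilon}$ with
\[ \ell^{2k\epsilon}\le XM^k<\ell^{3k\epsilon}. \]
Then $\ell^{10k\epsilon}\le M\le\ell^{2/5}$, so $(k,i)$ is one of our pairs.

For $j<k$, let $\bh_j=\by_j-\by_j'$, where $\by_j'$ is an independent copy of $\by_j$. Call $\bh_j$ \emph{bad} if $|\hat\bh_j(\chi)|<M\ell^{-\epsilon}$ for at least a proportion $1/r$ of the characters of $G$, and \emph{good} otherwise. If $\bh_j$ is bad, then at least $|G_{j-1}|/r-1$ of the independent differences of coefficients are smaller than $M\ell^{-\epsilon}$ in absolute value. Each is this small with probability $O(\ell^{-\epsilon})$. By our choice of $m$,
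\begin{equation}\label{eq:bad} \Pr(\bh_j\text{ bad})\ll\ell^{-\epsilon(2^{m+j-1}/r-1)}\le\ell^{-2^jD}. \end{equation}

Write $\Delta_\bh f(\bn)=f(\bn+\bh)-f(\bn)$. For $0\le j<k$, let
\[ A_j=\sup\big|\E\,e\big(\theta\,\Delta_{\bh_1}\cdots\Delta_{\bh_j}\wP(\bn+\by_{j+1}+\dots+\by_k)\big)\big|. \]
The supremum is over good values of $\bh_1,\dots,\bh_j$ and over $|\bn-\ell\one|\le(3+j)T\sqrt\ell$. Conditioning on the other summands of $\bN$ gives $|S(\theta)|\le A_0$. Applying the Cauchy--Schwarz inequality so as to duplicate $\by_j$ gives
\[ A_{j-1}^2\le\Pr(\bh_j\text{ bad})+A_j. \]
In view of \eqref{eq:bad}, we will have $A_0\ll\ell^{-D}$ once we show that $A_{k-1}$ is negligible.

Let $\bh_1,\dots,\bh_{k-1}$ be good. Since $k-1<r$, there is a character $\chi$ with $|\hat\bh_j(\chi)|\ge M\ell^{-\epsilon}$ for all $j$. It is nontrivial, because $\hat\bh_j(\chi_0)=0$. Elements $g_j\in G_j\setminus G_{j-1}$, for $1\le j<k$, are always linearly independent, and the sum of $\chi$ over the complement of their span is $-\prod_j(1+\chi(g_j))$. So by \eqref{eq:indep}, the $k$th derivative of $P$ at $\one$ in the directions $\bh_1,\dots,\bh_{k-1},\chi$ is
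\[ -C_k\prod_{j<k}\big(\hat\bh_j(\chi_0)+\hat\bh_j(\chi)\big)=-C_k\prod_{j<k}\hat\bh_j(\chi). \]

Condition on all coefficients of $\by_k$ except $a=a_{k,\chi}$, and let $f(a)$ be the phase in the definition of $A_{k-1}$. Within $O(T\sqrt\ell)$ of $\ell\one$, each $k$th partial derivative of $\wP$ equals $\ell^{D-k}$ times the corresponding derivative of $P$ at $\one$, up to an error $O(T\ell^{D-k-1/2})$. Hence, for real $a\in[0,M]$,
\[ |f'(a)|=\xi+O(XM^{k-1}T\ell^{-1/2})\sim\xi,\qquad\text{where }\xi=2C_kX\prod_{j<k}|\hat\bh_j(\chi)|. \]
Here we used that $XM^{k-1}\ell^{-k\epsilon}\ll\xi\ll XM^{k-1}$. The same bounds show that $M\xi\gg\ell^{k\epsilon}$ and $\xi=o(1)$. For fixed $n\ge2$, we also have $f^{(n)}(a)\ll XM^{k-1}\ell^{1-n}\ll\xi M^{1-n}$. Poisson summation and repeated integration by parts now give, for every fixed $C\ge2$,
\begin{align*} \frac1M\sum_a\varrho\Big(\frac aM\Big)e(f(a))&=\frac1M\sum_{n\in\Z}\int\varrho\Big(\frac aM\Big)e(f(a)-na)\,\mathrm da\\
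&\ll\sum_{n\in\Z}\big(M(\xi+|n|)\big)^{-C}\ll\ell^{-C\epsilon}. \end{align*}
Thus $A_{k-1}$ is negligible, and (ii) follows.
\end{proof}

\end{document}
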